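\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\f}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spf}{\operatorname{Spf}}
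\newcommand{\cotimes}{\mathbin{\widehat\otimes}}

\begin{document}

\title[Dense orbits on algebraic groups]{Zariski Dense Orbits on Algebraic Groups in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an algebraically closed field of positive transcendence degree over $\mathbb{F}_p$. Ghioca and Saleh conjectured that a dominant self-map of a variety over $K$ has a Zariski dense orbit, unless it preserves a nonconstant rational function or some iterate has a Frobenius factor whose dimension exceeds the transcendence degree of $K$. They proved this for split semiabelian varieties, and for endomorphisms of vector groups, that are defined over a finite field. We prove the conjecture for affine maps of arbitrary connected algebraic groups over $K$, and for their subsystems and factors. In particular it holds for all dominant self-morphisms of all semiabelian varieties.
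\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p>0$, and assume that its transcendence degree $e$ over $\FF_p$ is at least $1$. Let $X$ be a variety over $K$ and let $\f:X\dashrightarrow X$ be a dominant rational map. In characteristic zero, the Zariski dense orbit conjecture \cite{AC,MS} predicts that $\f$ has a dense orbit unless it preserves a nonconstant rational function. In characteristic $p$ there is a second obstruction. Every point of $K^{e+1}$ lies on a hypersurface defined over $\FF_p$, so the Frobenius map of $\mathbb{A}^{e+1}$ has no dense orbit. It is expected that there is no third.

\begin{conjecture}[Ghioca--Saleh \cite{GS1,GS2}]\label{conj}
At least one of the following holds.
\begin{itemize}
\item[(A)] Some point of $X(K)$ has a well-defined Zariski dense orbit.
\item[(B)] There is a nonconstant $h\in K(X)$ with $h\circ\f=h$.
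\item[(C)] There are a variety $Y$ over a finite field $\FF_q$ with $\dim Y\ge e+1$, a dominant rational map $\rho:X\dashrightarrow Y_K$, and integers $r,s\ge1$, such that $\rho\circ\f^s=\operatorname{Frob}_q^{\,r}\circ\rho$.
\end{itemize}
\end{conjecture}

\begin{definition}
An \emph{affine map} of a connected algebraic group $G$ is a map $\f(x)=a\,f(x)$, where $a\in G(K)$ and $f:G\to G$ is a surjective homomorphism.
\end{definition}

Conjecture~\ref{conj} is known when $K$ is uncountable \cite{BGR}, and when $K$ has transcendence degree at least $\dim X$ over an algebraically closed field of definition \cite[Proposition~1.7]{Xie}. For general $K$, Ghioca and Saleh proved it for self-morphisms of tori \cite{GS1}, for self-morphisms of split semiabelian varieties defined over $\Fbar$ \cite{GS2}, and for group endomorphisms of $\GG_a^d$ defined over $\Fbar$ \cite{GS3}. Their proofs use Mordell--Lang theorems for groups over finite fields. The introductions of \cite{GS2,GS3} leave open the cases of nonsplit semiabelian varieties, of abelian varieties not defined over $\Fbar$, and of additive maps with transcendental coefficients. Our main result covers these cases and every other algebraic group, commutative or not.

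\begin{theorem}\label{thm:main}
Let $G$ be a connected algebraic group over $K$, let $\f$ be an affine map of $G$, and let $T\subseteq G$ be an irreducible closed subvariety with $\f(T)=T$, for example $T=G$. Then $(T,\f)$ satisfies \textup{(A)} if and only if it satisfies neither \textup{(B)} nor \textup{(C)}.
\end{theorem}

The conclusion passes to generically finite covers and to factors of any dimension.

\begin{theorem}\label{thm:factor}
Let $\psi:X\to X$ be a dominant morphism of a variety over $K$. Suppose that there are an affine map $\f$ of a connected algebraic group $G$ and a subvariety $\Gamma\subseteq G\times X$, periodic for $\f\times\psi$, that dominates $X$ and is generically finite over its image in $G$. Then $(X,\psi)$ satisfies \textup{(A)} if and only if it satisfies neither \textup{(B)} nor \textup{(C)}.
\end{theorem}

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for the following maps.
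\begin{itemize}
\item[(a)] Dominant self-morphisms of semiabelian varieties, and more generally of varieties having a morphism to a semiabelian variety that is generically finite onto its image.
\item[(b)] Dominant self-maps of $\GG_a^d$ given by additive polynomials and constants, with arbitrary coefficients in $K$.
\item[(c)] Self-morphisms that are images of affine maps under dominant rational maps, such as Latt\`es maps and the maps induced by affine maps on homogeneous spaces.
\end{itemize}
\end{corollary}

We do not prove Conjecture~\ref{conj} for arbitrary rational maps.

\begin{remark}
Whether (C) holds is not determined by the subgroups and quotients from which $G$ is built. Let $K=\overline{\FF_p(t)}$, and consider
\[
(x,y)\mapsto(x^p,\;y^p+tx^p)\ \text{on }\GG_a^2,\qquad
(x,y)\mapsto(x^p,\;xy^p)\ \text{on }\GG_m^2.
\]
Each is an extension of a one-dimensional Frobenius map by another. The first is the Frobenius map in the coordinates $x$ and $y+cx$, where $c^p-c=t$, so it has no dense orbit. The second has the dense orbit $(t^{p^n},t^{np^{n-1}})$.
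\end{remark}

Our proof uses no Mordell--Lang theorem. We construct a central subgroup $N$ such that the map on $G/N$ is, up to finite maps, a product of a linear map and Frobenius maps, and such that every periodic subvariety not contained in a proper coset is stable under $N$. We then find a suitable point of $G/N$ and lift it so that its orbit avoids all proper periodic cosets.

Several ingredients have close precedents. Pink and Roessler \cite{PR} classified the invariant subvarieties of semiabelian varieties using a decomposition of the formal group by weights. Our Proposition~\ref{prop:N} is an analogue for all algebraic groups. It is a geometric form of the canonical base property of difference fields, proved with jets in characteristic zero by Pillay and Ziegler \cite{PZ} and in all characteristics by Chatzidakis \cite{Ch}; see \cite{KP} for the role of the center. Lemma~\ref{lem:semi}(a) corresponds to the orthogonality of distinct fixed fields \cite{CHP}. We give direct proofs of these statements in the form that we need. Splitting off, up to isogeny, the factors on which an affine map has a fixed point is a device used for abelian varieties in \cite{GSc,Sil}.

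Section~\ref{sec:notation} fixes notation. Section~\ref{sec:prelim} constructs $N$ and prepares the lifting argument. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:factor} and Corollary~\ref{cor} in Section~\ref{sec:factor}. Section~\ref{sec:aux} contains two lemmas on power series and formal groups, and a proof that is postponed from Section~\ref{sec:prelim}.

\section{Notation}\label{sec:notation}

Varieties are irreducible and reduced, and subvarieties are closed. Subgroups are closed and reduced unless they are called subgroup schemes. We use the following terms and symbols.

\begin{description}
\item[System] a variety $X$ with a dominant morphism $\f:X\to X$.
\item[$\s$] the endomorphism $\f^*$ of $K(X)$.
\item[Invariant] a subvariety $Z$ with $\overline{\f(Z)}=Z$.
\item[Periodic] invariant under some iterate. For a subgroup of $G$, both terms refer to the homomorphism $f$.
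\item[Coset] a translate of a connected subgroup.
\item[Free point] a point of $G$ whose $\f$-orbit meets no proper periodic coset.
\item[$\pi^{(q)}$] the point, matrix or polynomial obtained from $\pi$ by raising its coordinates or coefficients to the power $q$, where $q\ge1$ is a power of $p$.
\end{description}

Condition (C) is equivalent to the existence of $r,s\ge1$ and of $e+1$ functions $h\in K(X)$, algebraically independent over $K$, that satisfy $\s^sh=h^{p^r}$. It is unchanged when $\f$ is replaced by an iterate. The same is true of (B): if $\s^nh=h$, consider the elementary symmetric functions of $h,\s h,\dots,\s^{n-1}h$.

\begin{remark}\label{rem:coset}
Affine maps are finite, and they satisfy $\f(x)^{-1}\f(y)=f(x^{-1}y)$. If $Z\subseteq G$ is a subvariety, then the closures of the sets $(Z^{-1}Z)^k$ stabilize at a connected subgroup $H$. For $z\in Z$, the coset $zH$ is the smallest one containing $Z$. If $Z$ is invariant, then so are $H$ and $zH$, and $\f$ acts on $zH\cong H$ by the affine map $h\mapsto z^{-1}\f(z)f(h)$.
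\end{remark}

\section{Preliminary material}\label{sec:prelim}

We start with two general facts about orbits.

\begin{lemma}\label{lem:orbits}
Let $(X,\f)$ and $(Y,\psi)$ be systems.
\begin{itemize}
\item[(a)] An orbit in $X$ is dense if and only if it meets no proper periodic subvariety.
\item[(b)] Let $\rho:X\dashrightarrow Y$ be dominant and equivariant. If $X$ has a dense orbit, then so does $Y$. The converse holds if $\dim X=\dim Y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) An orbit that meets a proper periodic subvariety lies in a finite union of proper subvarieties. Conversely, the closures of the tails of a nondense orbit stabilize at a proper closed set $W$ with $\overline{\f(W)}=W$. The components of $W$ are periodic.

(b) The closure of the graph of $\rho$ is a system, so it suffices to treat the case that $\rho$ is a morphism. The first assertion is then clear. For the second, a dense orbit in $Y$ contains a point $\rho(x)$. A periodic subvariety that meets the orbit of $x$ dominates $Y$ by (a), and so equals $X$.
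\end{proof}

By (a), having a dense orbit does not depend on the choice of an iterate. The same is true of being free. Applying (b) to the identity of $\mathbb{A}^1$ and to the Frobenius maps of $\mathbb{A}^{e+1}$, we see that for a system, (A) excludes (B) and (C).

\begin{definition}
Let $E$ be a finitely generated extension of $K$ with a $K$-endomorphism $\s$. A point $\pi\in\PP^\ell(E)$ is \emph{semilinear of slope $r/s$} if
\[
\s^s\pi=M\pi^{(p^r)}\qquad\text{with } r\ge0,\ s\ge1,\ M\in\PGL_{\ell+1}(K).
\]
The field $E$ is \emph{semilinear} if it is algebraic over a field $K(\pi_1,\dots,\pi_m)$ generated by semilinear points. A system is semilinear if its function field is.
\end{definition}

We may replace $(r,s)$ by a multiple, so semilinearity does not depend on the choice of an iterate. Points of equal slope can be combined by a Segre embedding. Hence, after replacing $\s$ by a power, we may always assume that
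\begin{equation}\label{eq:normal}
\s\pi_i=M_i\pi_i^{(q_i)}\qquad\text{with $q_1,\dots,q_m$ distinct.}
\end{equation}
A system is semilinear if it has dominant equivariant maps to semilinear systems that are jointly generically finite. In particular, products of semilinear systems are semilinear.

\begin{lemma}\label{lem:semi}
Let $K\subseteq L\subseteq E$ with $\s L\subseteq L$.
\begin{itemize}
\item[(a)] If points $\pi_1,\dots,\pi_m$ with coordinates in $E$ satisfy \eqref{eq:normal}, then
\[
\trdeg_LL(\pi_1,\dots,\pi_m)=\sum_i\trdeg_LL(\pi_i).
\]
\item[(b)] If $E$ is semilinear, then so is $L$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For a $\s$-stable intermediate field $L$, put $d(L)=[L:\s L]<\infty$. We first show that if $\s\pi=M\pi^{(q)}$ and $k=\trdeg_LL(\pi)$, then
\begin{equation}\label{eq:degree}
d(L(\pi))=d(L)\,q^k.
\end{equation}
Let $V\subseteq\PP^\ell_L$ be the integral subscheme with generic point $\pi$. Applying $\s$ to coefficients and substituting $MX^{(q)}$ for the variables $X$ defines a finite morphism of schemes $\Sigma:V\to V$. It induces $\s$ on $L(\pi)$, and $\Sigma^*\Ocal(1)=\Ocal(q)$. The projection formula gives
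\[
d(L)\,h^0\bigl(V,\Ocal(qn)\bigr)=h^0\bigl(V,(\Sigma_*\Ocal_V)(n)\bigr).
\]
The sheaf $\Sigma_*\Ocal_V$ has generic rank $d(L(\pi))$. Comparing leading terms in $n$ gives \eqref{eq:degree}.

Now let $k_i=\trdeg_LL(\pi_i)$ and $k=\trdeg_LL(\pi_1,\pi_2)$. Adjoining the two points in either order, we get
\[
q_1^{k_1}q_2^{k-k_1}=q_2^{k_2}q_1^{k-k_2}.
\]
Since $q_1\ne q_2$, it follows that $k=k_1+k_2$. Thus adjoining $\pi_j$ to any stable field leaves the transcendence degree of $\pi_i$ unchanged for $i\ne j$. Adjoining the points one at a time proves (a).

(b) We may assume that $E$ is algebraic over $K(\pi_1,\dots,\pi_m)$, with the $\pi_i$ as in \eqref{eq:normal}. Let $L'$ be the perfect closure of $L$. Let $I_i$ be the space of forms of degree $n$ over $L'$ that vanish at $\pi_i$, where $n$ is so large that $I_i$ cuts out the locus of $\pi_i$ over $L'$.

If $P\in I_i$, then $P^\s(M_iX)$ vanishes at $\pi_i^{(q_i)}$, so it lies in $I_i^{(q_i)}$. Such forms span $I_i^{(q_i)}$, since the dimensions agree. Hence the Pl\"ucker point $\gamma_i$ of $I_i$ satisfies $\s\gamma_i=M_i'\gamma_i^{(q_i)}$ for some $M_i'$ defined over $K$. Raising its coordinates to a power of $p$ gives a semilinear point over $L$.

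Let $L_0=K(\gamma_1,\dots,\gamma_m)$. Each $I_i$ is defined over $L_0$, so
\[
\trdeg_{L_0}L_0(\pi_1,\dots,\pi_m)\le\sum_i\trdeg_{L_0}L_0(\pi_i)\le\sum_i\trdeg_LL(\pi_i).
\]
The left side is $\trdeg_KE-\trdeg_KL_0$. By (a), the right side is $\trdeg_KE-\trdeg_KL$. Therefore $L'$ is algebraic over $L_0$.
\end{proof}

\begin{lemma}\label{lem:semidense}
A semilinear system that satisfies neither \textup{(B)} nor \textup{(C)} has a dense orbit.
\end{lemma}

\begin{proof}
Pass to an iterate and choose points $\pi_i$ as in \eqref{eq:normal} that witness semilinearity. View $\pi_i$ as a rational map, and let $Y_i$ be the closure of its image, with the self-map $w\mapsto M_iw^{(q_i)}$. By Lemma~\ref{lem:semi}(a), the map to $Y=\prod Y_i$ is dominant and generically finite. By Lemma~\ref{lem:orbits}(b), it suffices to find a dense orbit in $Y$.

Suppose that $q_i=1$. The closure of $\{M_i^n:n\ge0\}$ is an algebraic group. It has no nonconstant invariant rational function on $Y_i$, because (B) fails. By Rosenlicht's theorem \cite{Ros}, it has a dense orbit. So some $w_i\in Y_i(K)$ has a dense orbit under $M_i$.

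Suppose that $q_i>1$. By Lang's theorem we can write $M_i=g^{-1}g^{(q_i)}$. Replacing $\pi_i$ by $g\pi_i$, we may assume that $M_i=1$. Then $Y_i$ and all its periodic subvarieties are defined over $\Fbar$. Since (C) fails, $\dim Y_i\le e$, so there is a point $w_i\in Y_i(K)$ that is generic over $\Fbar$. Its iterates are also generic, so its orbit is dense by Lemma~\ref{lem:orbits}(a).

A periodic subvariety $W\subseteq Y$ that meets the orbit of $(w_1,\dots,w_m)$ dominates every $Y_i$. Lemma~\ref{lem:semi}(a), applied to $K(W)$, gives $\dim W=\sum\dim Y_i$. Hence this orbit is dense.
\end{proof}

For the rest of this section, $\f(x)=af(x)$ is an affine map of $G$. The next lemma is our source of semilinear points. It is proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:jets}
Let $Z\subseteq G$ be an invariant subvariety, let $L$ be an algebraic closure of $K(Z)$, and let $z\in Z(L)$ be the generic point. There is a subfield $L_0\subseteq K(Z)$, generated over $K$ by finitely many semilinear points, such that
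\[
\tau(z)^{-1}Z_L=z^{-1}Z_L\qquad\text{for all }\tau\in\Aut(L/L_0).
\]
\end{lemma}

\begin{proposition}\label{prop:N}
There is a connected central periodic subgroup $N\subseteq G$ with the following properties.
\begin{itemize}
\item[(a)] If $H$ is a connected normal periodic subgroup, then $G/H$ is semilinear if and only if $N\subseteq H$.
\item[(b)] Every periodic subvariety of $G/N$ is semilinear.
\item[(c)] If $Z\subseteq G$ is a periodic subvariety that lies in no proper coset, then $ZN=Z$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $Z$ be an invariant subvariety that lies in no proper coset. Let $B$ be the group of central elements $c$ with $cZ=Z$, and let $C$ be its identity component. For $c\in B$, the element $f(c)$ is central and $f(c)Z=\f(cZ)=Z$. Thus $f(C)=C$. We show that
\begin{equation}\label{eq:GC}
G/C\ \text{is semilinear.}
\end{equation}

The subvariety
\[
\tilde Z=\{(g,z,gz):g\in G,\ z\in Z\}\subseteq G^3
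\]
is invariant under the affine map $(g,z,w)\mapsto(af(g)a^{-1},\f(z),\f(w))$. Suppose that $(b_1,b_2,b_3)\tilde Z=\tilde Z$. Then $b_2Z=Z$, and $gb_2g^{-1}=b_1^{-1}b_3$ for all $g$. Hence $b_2\in B$.

Apply Lemma~\ref{lem:jets} to $\tilde Z$, with generic point $(g,z,gz)$. We find that $\tau(z)z^{-1}\in B(L)$ for all $\tau\in\Aut(L/L_0)$. So the image of $z$ in $G/C$ has finitely many conjugates, and $K(Z/C)$ is algebraic over $L_0$. The compositum of these two fields is therefore semilinear for a power of $\s$. By Lemma~\ref{lem:semi}(b), the system $Z/C$ is semilinear. The map
\[
(Z/C)^{2k+1}\to G/C,\qquad(z_0,\dots,z_{2k})\mapsto z_0z_1^{-1}z_2\cdots z_{2k-1}^{-1}z_{2k}
\]
is equivariant, and it is dominant for large $k$ by Remark~\ref{rem:coset}. A second application of Lemma~\ref{lem:semi}(b) proves \eqref{eq:GC}.

Let $N$ have minimal dimension among the connected central periodic subgroups with semilinear quotient. Such subgroups exist, by \eqref{eq:GC} with $Z=G$.

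(a) If $N\subseteq H$, use Lemma~\ref{lem:semi}(b). Conversely, suppose that $G/H$ is semilinear. The map from $G/(N\cap H)^0$ to $G/N\times G/H$ has finite fibers, so its source is semilinear. By minimality, $N\subseteq H$.

(b) Let $W\subseteq\bar G=G/N$ be periodic. The three maps from $W\times\bar G\times\bar G$ to $\bar G$ that send $(w,g,h)$ to $g$, to $h$, and to $wg^{-1}h$ are dominant, equivariant for an iterate, and jointly injective. So the product is semilinear, and hence so is its factor $W$.

(c) Apply \eqref{eq:GC} to an iterate. By (a), $N\subseteq C$.
\end{proof}

The last two lemmas of this section will be used to construct free points. A \emph{simple system} $(S,g)$ is a nontrivial connected commutative group $S$ with an isogeny $g:S\to S$ whose only connected periodic subgroups are $0$ and $S$.

Such an $S$ is a vector group, a torus, or an abelian variety. Indeed, $pS$ is invariant. If $pS=0$, then $S\cong\GG_a^d$ \cite[Chapter~VII]{Se2}. If $pS=S$, then $S$ contains no $\GG_a$, so it is semiabelian, and its maximal torus is invariant.

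\begin{lemma}\label{lem:unbounded}
Let $(\GG_a^d,g)$ be a simple system that is not semilinear, and let $\Omega\subset K$ be finite. There are a nonarchimedean absolute value on $K$ that is at most $1$ on $\Omega$ and a point $b\in K^d$ whose $g$-orbit is unbounded.
\end{lemma}

\begin{proof}
Let $D=\End(\GG_a)=K\{F\}$ be the twisted polynomial ring, with $F(x)=x^p$. The left $D$-module $\Hom(\GG_a^d,\GG_a)$ is free of rank $d$, and composition with $g$ is $D$-linear. Choose a nonzero element $u$ of this module, and a relation
\begin{equation}\label{eq:relation}
\sum_{i=0}^kc_i\circ u\circ g^i=0,\qquad c_i\in D,\quad c_k\ne0,
\end{equation}
with $k$ minimal. The homomorphism $U=(u,ug,\dots,ug^{k-1})$ to $\GG_a^k$ is surjective, since a proper subgroup of $\GG_a^k$ satisfies a nontrivial additive equation. By \eqref{eq:relation}, the function $ug^k$ takes finitely many values on the identity component of $\ker U$, so it vanishes there. That component is therefore invariant. By simplicity, $U$ is an isogeny.

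Let $\delta_i=\deg_Fc_i$, with $\delta_i=-\infty$ if $c_i=0$. Let $j$ be the largest index at which $\delta_i$ is maximal.

Suppose that $j=k$. In the skew field of fractions of $D$, all the elements $c_k^{-1}c_i$ have degree at most $0$. By induction, each $ug^n$ is a combination of $u,\dots,ug^{k-1}$ with coefficients of degree at most $0$. So the polynomials $ug^n$ have bounded degree, and they span a finite-dimensional $g^*$-stable vector space over $K$. The function $1$ and a basis of this space form a semilinear point of slope $0$. Since $U$ is finite, the system is semilinear, contrary to assumption. Hence $j<k$.

Choose a nontrivial absolute value for which the nonzero elements of $\Omega$ and the nonzero coefficients of the $c_i$ are units. To obtain one, take the normalization of the ring generated by these elements, their inverses, and an element transcendental over $\FF_p$. Then extend to $K$ the valuation attached to a prime of height one. For $c_i\ne0$ and $v\in K$ we have
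\[
\log^+|c_i(v)|=p^{\delta_i}\log^+|v|.
\]
Fix $1<\kappa<p^{1/k}$, so that $p^{\delta_i}\kappa^i<p^{\delta_j}\kappa^j$ for all $i\ne j$. Choose $b$ with $U(b)=(0,\dots,0,v)$ and $|v|>1$, and put
\[
u_n=u(g^nb),\qquad w_n=\kappa^{-n}\log^+|u_n|.
\]
If the orbit of $b$ were bounded, then $w_n\to0$. So $w_n$ would attain a positive maximum at some $n_1\ge k-1\ge j$. Put $n=n_1-j$. In the relation $\sum_ic_i(u_{n+i})=0$, the term with $i=j$ would then have strictly larger absolute value than every other term. This is impossible.
\end{proof}

\begin{lemma}\label{lem:add}
Let $y\in G(K)$ be free, and let $(S,g)$ be a simple system that is not semilinear. There is a point $b\in S(K)$ such that $(y,b)$ is free for $\f\times g$.
\end{lemma}

\begin{proof}
Suppose that the orbit of $(y,b)$ meets a proper periodic coset of a subgroup $H\subset G\times S$. Since $y$ is free, $H$ maps onto $G$. By simplicity, $H\cap S$ is finite. As $S$ is central and $HS=G\times S$, the subgroup $H$ is normal. The quotient map to $S'=(G\times S)/H$ has the form $(x,v)\mapsto\iota(v)-\lambda(x)$, where $\iota:S\to S'$ is an isogeny and $\lambda:G\to S'$ is a homomorphism. So there are $m,n\ge1$ and $c\in S'(K)$ with
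\begin{equation}\label{eq:coset}
\iota(g^{m+jn}b)=\lambda(\f^{m+jn}y)+c\qquad\text{for all }j\ge0.
\end{equation}
We choose $b$ so that no relation of this kind can hold.

Suppose first that $S$ is a torus or an abelian variety. Then $\Hom(G,S)$ is finitely generated. Hence so is the group $\Delta\subset S(K)$ generated by all $\mu(y)$ and $\mu(a)$ with $\mu\in\Hom(G,S)$. This group is stable under $\End(S)$, and it contains every $\mu(\f^iy)$.

Choose $\iota':S'\to S$ with $\iota'\iota=[\ell]$ and $\ell\ge1$. Subtracting the cases $j=1$ and $j=0$ of \eqref{eq:coset} gives
\[
\ell g^m(g^n-1)b\in\Delta.
\]
The image of $g^n-1$ is invariant. It is nonzero, because a map of finite order is semilinear. So $g^n-1$ is an isogeny, and it follows that a nonzero integer multiple of $b$ lies in $\Delta$. Now $S(K)$ has infinite rank, because $K$ is algebraically closed and not algebraic over $\FF_p$. This is clear for tori, and is \cite[Theorem~10.1]{FJ} for abelian varieties. It therefore suffices to choose $b$ with no nonzero multiple in $\Delta$.

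Suppose next that $S$ is a vector group. Let $V$ be the largest quotient of $G$ that is commutative and killed by $p$. It is a vector group, $\f$ induces a polynomial map on it, and every possible $\lambda$ factors through it. Let $\Omega$ consist of the coefficients of this polynomial map and the coordinates of the image of $y$. Choose an absolute value and a point $b$ by Lemma~\ref{lem:unbounded}.

The orbit of $y$ has bounded image in $V$, so the right side of \eqref{eq:coset} is bounded. Since $\iota$ is a finite morphism of affine varieties, the points $g^{m+jn}b$ are bounded. Then the whole orbit of $b$ is bounded, contrary to the choice of $b$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We saw after Lemma~\ref{lem:orbits} that (A) excludes (B) and (C). Assume now that $T$ satisfies neither (B) nor (C). By Remark~\ref{rem:coset}, we may assume that $T$ lies in no proper coset. Let $N$ be as in Proposition~\ref{prop:N}, and pass to an iterate so that $f(N)=N$.

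By Proposition~\ref{prop:N}(c), $T$ is the inverse image of an invariant subvariety $\bar T\subseteq G/N$. The system $\bar T$ is semilinear by Proposition~\ref{prop:N}(b). Being a factor of $T$, it satisfies neither (B) nor (C). Lemma~\ref{lem:semidense} gives a point $y\in\bar T(K)$ whose orbit is dense in $\bar T$.

A periodic coset that meets this orbit contains an orbit of an iterate that is dense in $\bar T$, so it contains $\bar T$ and equals $G/N$. Thus $y$ is free in $G/N$.

\begin{claim}\label{claim}
There is a free point $x\in G(K)$ lying over $y$.
\end{claim}

Granting the claim, we have $x\in T$. Let $Z\subseteq T$ be a periodic subvariety that meets the orbit of $x$. The smallest coset containing $Z$ is periodic, so it equals $G$. Hence $ZN=Z$ by Proposition~\ref{prop:N}(c). The image of $Z$ in $\bar T$ is a periodic subvariety that meets the orbit of $y$, so it equals $\bar T$. Therefore $Z=T$. By Lemma~\ref{lem:orbits}(a), the orbit of $x$ is dense in $T$.

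It remains to prove Claim~\ref{claim}. Let $\Hcal$ be the set of subgroups $H$ that are maximal among the proper connected periodic subgroups of $G$, satisfy $HN=G$, and have a periodic coset.

Let $H\in\Hcal$. Since $N$ is central, $H$ is normal and $G/H$ is commutative. An iterate of $\f$ has a fixed point on $G/H$. When this point is taken as the origin, the iterate becomes an isogeny, and $G/H$ becomes a simple system. It is not semilinear, by Proposition~\ref{prop:N}(a), because $N\not\subseteq H$.

Suppose that a point $x$ over $y$ is not free, so that its orbit meets a proper periodic coset $zH$. Then $H$ is periodic, and $HN=G$ because $y$ is free. If we enlarge $H$ to a maximal proper connected periodic subgroup, then $zH$ remains periodic. It therefore suffices to find $x$ over $y$ whose orbit meets no periodic coset of a member of $\Hcal$.

Choose $H_1,\dots,H_k\in\Hcal$, with $k\ge0$ maximal, such that
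\[
G\longrightarrow G'=G/N\times G/H_1\times\dots\times G/H_k
\]
is surjective. Let $N'$ be the identity component of the kernel. Every $H\in\Hcal$ contains $N'$. Otherwise $N'$ would map onto $G/H$ by simplicity, so $G\to G'\times G/H$ would be surjective, contrary to the maximality of $k$.

Pass to an iterate that acts on each $G/H_i$ with a fixed point. Applying Lemma~\ref{lem:add} $k$ times, we obtain a free point $(y,b_1,\dots,b_k)$ of $G'$. Let $x\in G(K)$ be any lift of it. If the orbit of $x$ met a periodic coset $zH$ with $H\in\Hcal$, then the image of $zH$ in $G'$ would be a periodic coset of dimension
\[
\dim H-\dim N'<\dim G'
\]
meeting the orbit of $(y,b_1,\dots,b_k)$. This is impossible. So $x$ is free, which proves the claim and the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:factor} and Corollary~\ref{cor}}\label{sec:factor}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
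Assume that $X$ satisfies neither (B) nor (C). Take $\Gamma$ of minimal dimension among the subvarieties with the stated properties. After passing to an iterate, we may assume that $\Gamma$ is invariant under $\Theta=\f\times\psi$.

We first show that every $h\in K(\Gamma)$ with $h\circ\Theta^s=h^q$, where $s\ge1$ and $q\ge1$ is a power of $p$, is algebraic over $K(X)$. We may take $s=1$. Suppose that $h$ is transcendental over $K(X)$. Choose a dense open set $\Gamma^0\subseteq\Gamma$ on which $h$ is regular, the map $(\mathrm{pr}_X,h)$ to $X\times\mathbb{A}^1$ is flat, and the projection to $G$ is quasi-finite. Choose a dense open set $\Gamma^1\subseteq\Gamma^0\cap\Theta^{-1}(\Gamma^0)$ on which $\Theta$ is quasi-finite.

For $c\in K$, let $D_c=\{h=c\}\subset\Gamma^0$. For all but finitely many $c$, the set $D_c$ is nonempty and each of its components meets $\Gamma^1$. By flatness, each component has codimension one and dominates $X$. Choose $c\in\Fbar$ none of whose conjugates is among the exceptions. The map $\Theta$ sends each component of $D_{c^{q^i}}$ dominantly to a component of $D_{c^{q^{i+1}}}$. There are finitely many such components in all, so the closure of one of them is periodic. This contradicts the minimality of $\Gamma$.

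Let $P$ be the minimal polynomial of $h$ over the perfect closure of $K(X)$. Then $P^{(q)}$ is the minimal polynomial of $h^q$. The polynomial $P^{\s^s}$ is monic of the same degree and vanishes at $h^q$, so $P^{\s^s}=P^{(q)}$. Raising the coefficients of $P$ to a power of $p$, we see that $h$ is algebraic over a field generated by functions $h'\in K(X)$ with $h'\circ\psi^s=h'^{\,q}$.

It follows that $\Gamma$ satisfies neither (B) nor (C). The same is then true of the closure $T$ of its image in $G$. By Theorem~\ref{thm:main}, $T$ has a dense orbit. By Lemma~\ref{lem:orbits}(b), so does $\Gamma$, and hence so does $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (a), let $\psi:X\to X$ be the given map, and let $\alpha:X\to A$ be the universal morphism from $X$ to a semiabelian variety \cite{Se1}. By hypothesis, it is generically finite onto its image. Universality gives $\alpha\circ\psi=\f\circ\alpha$, where $\f$ is a homomorphism followed by a translation. Since $\psi$ is dominant and $\alpha(X)$ lies in no proper coset, $\f$ is surjective. Apply Theorem~\ref{thm:factor} to the graph of $\alpha$.

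Part (b) is the case $G=\GG_a^d$ of Theorem~\ref{thm:main}. For (c), apply Theorem~\ref{thm:factor} to the closure of the graph of the given rational map.
\end{proof}

\begin{remark}
The same proofs give Theorems~\ref{thm:main} and~\ref{thm:factor} over algebraically closed fields of characteristic zero, with (C) omitted. In that case only the slope $0$ occurs. The map $f$ is an automorphism of the formal group, so Lemmas~\ref{lem:split} and~\ref{lem:slopes} below are not needed. Endomorphisms of vector groups are linear, so Lemma~\ref{lem:unbounded} is not needed either. In the proof of Theorem~\ref{thm:factor} one takes $c\in K$ general. In characteristic zero, the case of semiabelian varieties is due to Ghioca--Scanlon \cite{GSc} and Ghioca--Satriano \cite{GSa}, and that of endomorphisms of commutative linear groups to Ghioca--Hu \cite{GH}.
\end{remark}

\section{Auxiliary lemmas}\label{sec:aux}

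This section proves Lemma~\ref{lem:jets}. We write $F$ for the $p$-th power map of a ring. The first lemma shows that a smooth invariant germ is a product when the map is invertible in one group of variables and inseparable in the other.

\begin{lemma}\label{lem:split}
Let $L$ be a perfect field of characteristic $p$. Let $A=L[[x]]$, $B=L[[y]]$ and $R=L[[x,y]]$, where $x$ and $y$ are finite tuples of variables. Let $\theta$ be a finite ring endomorphism of $R$ that restricts to automorphisms of $L$ and $A$ and satisfies $\theta B\subseteq FB$. Let $P\subset R$ be an ideal such that $R/P$ is regular and $\theta P\subseteq P$. Then $P$ is generated by $P\cap A$ and $P\cap B$, and the rings $A/(P\cap A)$ and $B/(P\cap B)$ are regular.
\end{lemma}

\begin{proof}
Let $I$ be the image of $P$ in $R/(y)=A$. Then $\theta I\subseteq I$, and equality holds because $\theta$ is an automorphism of the noetherian ring $A$. Given $c\in I$, choose $h_n\in P$ with $h_n\equiv\theta^{-n}c\pmod{(y)}$. Then $\theta^nh_n\equiv c\pmod{(y)^{p^n}}$, so $c\in P$. Thus $I=P\cap A$.

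Put $D=R/P$ and $\bar A=A/I$, so that $D=\bar A\oplus yD$. Choose regular parameters $(u,v)$ of $D$, where the tuple $u$ minimally generates the maximal ideal of $\bar A$ and the entries of $v$ lie in $yD$. Then $D=L[[u,v]]$ and $\bar A=L[[u]]$. Let $J=uD$. The map $B\to D/J=L[[v]]$ is surjective. Call its kernel $Q$.

The endomorphism of the domain $D/J$ induced by $\theta$ is finite, and hence injective. On $\operatorname{gr}_JD=(D/J)[u]$, the map $\theta$ acts on the variables $u$ by an invertible matrix over $L$. So $\theta$ is injective on $\operatorname{gr}_JD$, which means that it preserves $J$-adic orders.

Suppose that $Q$ has nonzero image in $D$. Choose $b\in Q$ whose image has the least $J$-adic order, say $j\ge1$. We have $\theta b=b'^{\,p}$ with $b'\in B$, and $b'\in Q$ because $Q$ is prime and $\theta Q\subseteq Q$. So $\theta b$ has order at least $pj$. But its order is $j$, a contradiction. Hence $Q=P\cap B$.

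The ring $D$ is thus a quotient of $(A/I)\cotimes_L(B/Q)$. The latter is a power series ring of the same dimension as $D$, so the two are equal.
\end{proof}

By a \emph{formal group} we mean a smooth connected formal group of finite dimension over $K$, not necessarily commutative. An \emph{isogeny} is a homomorphism that is finite and injective on coordinate rings. We use three standard facts; see \cite[Expos\'e~VII$_{\mathrm B}$]{SGA}.
\begin{itemize}
\item A reduced complete local noetherian Hopf algebra over $K$ is a power series ring.
\item An isogeny is the quotient by a finite infinitesimal normal subgroup scheme, and this subgroup scheme is killed by a power of Frobenius.
\item A homomorphism with zero differential factors through Frobenius.
\end{itemize}
The first half of the next proof adapts the classical lattice argument for the slopes of an isocrystal, as in \cite{Zink}.

\begin{lemma}\label{lem:slopes}
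Let $f$ be an isogeny from a formal group $\Gcal$ to itself. There are an integer $s\ge1$, formal groups $\Gcal_i=\Spf R_i$, distinct integers $r_i\ge0$, and an isogeny $\Gcal\to\prod_i\Gcal_i$, such that $f^s$ descends to a product of endomorphisms $f_i$ of the $\Gcal_i$ satisfying $f_i^*R_i=F^{r_i}R_i$.
\end{lemma}

\begin{proof}
We use induction on $d=\dim\Gcal$, the case $d=0$ being trivial. Write $\Gcal=\Spf R$ and $\s=f^*$. Then $F^{c_0}R\subseteq\s R$ for some $c_0$. The maps $\s$ and $F$ extend to commuting automorphisms of the perfection $\bigcup_cF^{-c}R$.

Call $\Lambda$ a \emph{lattice} if, for some $c$, it is a complete Hopf subalgebra of $F^{-c}R$ that contains $F^cR$. Lattices are power series rings in $d$ variables. The set of lattices is closed under $\s$, under $F^{\pm1}$, and under forming the compositum. A lattice is free over any smaller one, of rank a power of $p$, and $F^{-1}\Lambda$ has rank $p^d$ over $\Lambda$. So a strictly increasing chain of lattices between $\Lambda$ and $F^{-1}\Lambda$ has at most $d$ steps.

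Let $\nu(n)$ be the largest $j$ with $\s^nR\subseteq F^jR$. This function is superadditive, and $0\le\nu(n)\le c_0n$. Hence $\alpha=\lim\nu(n)/n$ exists. If some lattice satisfies $\s^s\Lambda\subseteq F^r\Lambda$, then $\alpha\ge r/s$.

Let $r$ and $s\ge1$ be integers with $r-s\alpha<1/(d+1)$. We show that $\theta=F^{-r}\s^s$ stabilizes a lattice. Put $\chi=F\theta^{d+1}$. The inequality implies that $\chi^nR\subseteq R$ for some $n\ge1$. So the compositum $\Lambda_0$ of $R,\chi R,\dots,\chi^{n-1}R$ is stable under $\chi$. Let $\Lambda_j$ be the compositum of $\Lambda_0,\theta\Lambda_0,\dots,\theta^j\Lambda_0$. Since $\theta^{d+1}\Lambda_0\subseteq F^{-1}\Lambda_0$, we have
\[
\Lambda_d\subseteq\Lambda_{d+1}\subseteq\dots\subseteq\Lambda_{2d+1}\subseteq F^{-1}\Lambda_d.
\]
Two consecutive terms $\Lambda_j$ and $\Lambda_{j+1}$ must coincide, and then $\theta\Lambda_j\subseteq\Lambda_j$, as required.

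In particular, $r-s\alpha<1/(d+1)$ implies $r-s\alpha\le0$. Therefore $\alpha$ is rational. Take $r/s=\alpha$, and let $\Lambda$ be a $\theta$-stable lattice. Replacing $\Lambda$ by $F^c\Lambda$, we may assume that $\Lambda\subseteq R$. Then $\Gcal\to\Gcal'=\Spf\Lambda$ is an isogeny, and $f^s$ descends to $\Gcal'$ because $\s^s=F^r\theta$.

Let $\mm$ be the maximal ideal of $\Lambda$. The map $\theta$ is not nilpotent on $\mm/\mm^2$. Otherwise $\theta^d$ would have zero differential, giving $\theta^d\Lambda\subseteq F\Lambda$ and hence $\alpha>r/s$.

By Fitting's lemma, each $\Lambda/\mm^j$ is the direct sum of a $K$-subalgebra on which $\theta$ is bijective and an ideal on which $\theta$ is nilpotent. The projections onto the subalgebras are functorial and compatible with tensor products. They therefore define an idempotent endomorphism of the formal group $\Gcal'$ that commutes with $\theta$ and $\s^s$. Let $\Gcal_1=\Spf A$ be its image and $\Gcal''=\Spf B$ its kernel. Then
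\[
\Gcal'=\Gcal''\rtimes\Gcal_1.
\]
Both factors are smooth, since their product is, and $\dim\Gcal_1>0$. The map $\theta$ is bijective on $A$, so $\s^sA=F^rA$. It is nilpotent on the cotangent space of $B$, so $\theta^dB\subseteq FB$.

The graph of the conjugation action of $\Gcal_1$ on $\Gcal''$ is a smooth formal subscheme of $\Gcal_1\times(\Gcal''\times\Gcal'')$, and its ideal is stable under $\theta$. By Lemma~\ref{lem:split}, applied to $\theta^d$, the graph is a product. It is therefore $\Gcal_1$ times the diagonal, so the action is trivial and $\Gcal'=\Gcal_1\times\Gcal''$ as formal groups. To finish, apply the induction hypothesis to $\Gcal''$, pass to a common iterate, and combine factors with the same exponent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jets}]
Apply Lemma~\ref{lem:slopes} to the completion $\hat G$ of $G$ at the identity. The kernel of the resulting isogeny is a finite infinitesimal subgroup scheme $\mathcal N\subset G$ that is stable under $f^s$. Its normalizer contains $\hat G$, so it is normal in the connected group $G$.

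We replace $\f$ by $\f^s$, $G$ by $G/\mathcal N$, and $Z$ by its image. This is harmless, since the quotient map is bijective on $L$-points and $K(Z)$ is purely inseparable over the function field of the image. We now have
\[
\hat\Ocal_{G,1}=K[[x_1,\dots,x_m]],\qquad f^*K[[x_i]]=F^{r_i}K[[x_i]],
\]
where each $x_i$ is a tuple of variables and $r_1<\dots<r_m$.

Extend $\s=\f^*$ from $K(Z)$ to an automorphism of $L$, so that $\s(z)=\f(z)$. The variety $W=z^{-1}Z_L$ is defined over $K(Z)$. It passes through $1$, and it is smooth there because $z$ is generic. Moreover,
\[
f(W)=\f(z)^{-1}Z_L=W^\s.
\]
Let $P\subset L[[x_1,\dots,x_m]]$ be the ideal of the formal germ of $W$ at $1$. It is prime, and it is stable under the endomorphism $\Sigma=\s\cotimes f^*$.

The endomorphism $F^{-r_1}\Sigma$ preserves $P$, is bijective on $L[[x_1]]$, and sends $L[[x_2,\dots,x_m]]$ into its subring of $p$-th powers. So Lemma~\ref{lem:split} applies. Repeating the argument with $r_2,r_3,\dots$ on the remaining variables, we find that $P$ is generated by the ideals $P_i=P\cap L[[x_i]]$. Each $P_i$ is also the image of $P$ when the other variables are set to zero, so it is defined over $K(Z)$.

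The map $\theta_i=F^{-r_i}\Sigma$ is an automorphism of $L[[x_i]]$, and $\theta_iP_i=P_i$. In the monomial basis of $L[[x_i]]/(x_i)^j$, it acts by applying $F^{-r_i}\s$ to the coordinates and then multiplying by an invertible matrix over $K$. Let $\gamma_{ij}$ be the Pl\"ucker point of the image of $P_i$ in this vector space. It has coordinates in $K(Z)$, and the equality $\theta_iP_i=P_i$ gives
\[
\s\gamma_{ij}=M_{ij}\,\gamma_{ij}^{(p^{r_i})}
\]
for an invertible matrix $M_{ij}$ over $K$. Thus $\gamma_{ij}$ is semilinear.

Let $L_0\subseteq K(Z)$ be the field generated over $K$ by all the $\gamma_{ij}$. Finitely many of them suffice, since a subextension of a finitely generated field extension is finitely generated. An automorphism $\tau\in\Aut(L/L_0)$ preserves each $P_i$ modulo every $(x_i)^j$, and so it preserves $P$. The irreducible varieties $W$ and $W^\tau=\tau(z)^{-1}Z_L$ then have the same formal germ at $1$. Hence they are equal.
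\end{proof}

\end{document}
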